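# A short proof of the Ortega–Ratiu reduction theorem for symplectic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Ratiu compared three reductions of a free proper symplectic action that need not have a momentum map. We give a short proof of their theorem from textbook facts. The Poisson structure on the target of the cylinder valued momentum map is read off from the group action. The Marsden–Weinstein and foliation reductions come from invariant subalgebras of a single Poisson algebra. A connectedness argument identifies the optimal reduced spaces with the symplectic leaves, without the two auxiliary hypotheses of the original proof. We also determine exactly when the foliation reduced space is a manifold, and show that it need not be one.

## 1. The theorem

Let $(M,\omega)$ be a connected paracompact symplectic manifold. Let a Lie group $G$, not necessarily connected, act on it freely, properly and symplectically. Write $\xi_M$ for the vector field generated by $\xi\in\mathfrak g$, and $\mathfrak a\cdot m=\{\xi_M(m):\xi\in\mathfrak a\}$ for a subspace $\mathfrak a\subset\mathfrak g$. Our conventions are
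$$\iota_{X_F}\omega=dF,\qquad \{F,F'\}=\omega(X_F,X_{F'})=dF(X_{F'}).$$

**The momentum map.** Define a $\mathfrak g^*$-valued one-form $\theta$ on $M$ by $\langle\theta,\xi\rangle=\iota_{\xi_M}\omega$. It is closed by Cartan's formula. Its integrals over loops form a subgroup $\mathcal H\subset\mathfrak g^*$, the *Hamiltonian holonomy*. Put
$$C=\mathfrak g^*/\overline{\mathcal H},\qquad \mathfrak n=\operatorname{Lie}(\overline{\mathcal H})^\circ\subset\mathfrak g,$$
where $^\circ$ denotes the annihilator. A *cylinder valued momentum map* [CDM] is a map
$$K:M\to C,\qquad K(m)=c_0+\Big[\int_{m_0}^m\theta\Big],$$
with $m_0\in M$ and $c_0\in C$ fixed.

In [OR], $\mathcal H$ and $K$ are defined through a flat connection on $M\times\mathfrak g^*$. Its horizontal curves $(m(t),\mu(t))$ are the solutions of $\dot\mu=\theta(\dot m)$, so the two definitions agree.

**The three reductions.** Fix $c\in K(M)$. Put $Z=K^{-1}(c)$, which will be a submanifold, and $\Omega=\omega|_Z$.

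- *Marsden–Weinstein reduction* divides $Z$ by the stabilizer $G_c$ for the action in part (0) below.
- *Foliation reduction* takes the leaf space of $\ker\Omega$.
- *Optimal reduction* takes a leaf $L$ of the distribution $E_m=\{X_F(m):F\in C^\infty(M)^G\}$ and divides it by $G_L=\{g\in G:gL=L\}$. These leaves are, by definition, the fibres of the optimal momentum map.

Every quotient carries the quotient topology. A function on an open subset of a quotient is *smooth* if its pullback is smooth. A *Poisson structure* is a Poisson bracket on these functions that is compatible with restriction. A quotient is *regular* if it has a manifold structure making the projection a submersion. Such a structure is unique, and the preceding notions are then the usual ones.

**Theorem.**

**(0)** *The cylinder $C$ carries a natural smooth $G$-action and a natural Poisson structure for which $K$ is equivariant and Poisson. The space $\mathfrak n$ is the Lie algebra of a connected normal Lie subgroup $N\subset G$.*

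*Let $N_c$ be the stabilizer of $c$ in the Lie group $N$, and $N_c^0$ its identity component. Put $M^c=Z/G_c$ and $M_c=Z/N_c$.*

**(i)** *The quotient $M^c$ is regular. It has a unique Poisson structure such that*
$$\{\bar F,\bar F'\}=\overline{\{F,F'\}}\qquad\text{for }F,F'\in C^\infty(M)^G,$$
*where the bar denotes the induced function on $M^c$. This structure can be degenerate.*

**(ii)** *Every leaf $L$ of $E$ lies in a level set of $K$. If $L\subset Z$, then $G_L\subset G_c$, the quotient $L/G_L$ is regular, and $\omega|_L$ descends to a symplectic form on it. The natural map $L/G_L\to M^c$ is a symplectomorphism onto a symplectic leaf. Every symplectic leaf of $M^c$ arises in this way.*

**(iii)** *The kernel of $\Omega$ consists of the tangent spaces to the $N_c$-orbits. Foliation reduction gives $Z/N_c^0$, which equals $M_c$ when $N_c$ is connected.*

*For $B=N_c$ or $B=N_c^0$, the space $Z/B$ is a manifold if and only if $B$ is closed in $G$. It is then regular, and $\Omega$ descends to a symplectic form on it. If $N_c$ is closed, $Z/N_c^0\to M_c$ is a symplectic covering.*

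**(iv)** *The space $M_c$ always has a natural Poisson structure, which is that of its symplectic form when it is a manifold. The group $H_c=G_c/N_c$ acts freely on $M_c$ by Poisson automorphisms. The quotient $M_c/H_c$ is a Poisson manifold, naturally Poisson diffeomorphic to $M^c$. If $N_c$ is closed, $H_c$ is a Lie group and its action is smooth, proper and symplectic.*

**Relation to the original statement.** This is the "main result" of [OR], with the same hypotheses. Two phrases in part (iii) of that result need qualification.

First, it calls $M_c$ a manifold, as does [OR, Theorem 5.1]. This is false in general (Example 1). Part (iii) above gives the necessary and sufficient condition. The comparison with $M^c$ in (iv) holds whether or not that condition is met.

Second, it identifies $M_c$ with the leaf space. This is true only up to the components of $N_c$, even for Hamiltonian actions (Example 2).

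All references to [OR] are to the arXiv version of January 2005. I have not compared it with the journal text.

## 2. Previous work and what is new

The Hamiltonian case goes back to Marsden and Weinstein [MW]. The only proof of the whole theorem that I know is in Sections 2–5 of [OR]. Later work treats parts of it.

- Montaldi and Ortega [MO] describe momentum maps by path integrals. For closed $\mathcal H$, they relate reduction by $K$ to ordinary reduction on a cover.
- Fernandes, Ortega and Ratiu [FOR, §2] identify the symplectic leaves of the strata of $M/G$ with optimal reduced spaces, for proper Poisson actions. They build on Ortega's optimal reduction theorem [O].
- Diez and Ratiu [DR] obtain Poisson tensors on the targets of group valued momentum maps by differentiating a group action; see also [D, (4.2.24)].

The main contribution here is the shorter proof. The table shows what it replaces.

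| Part | Ingredients in [OR] | Here |
|---|---|---|
| Bracket on $C$ | The inclusion $\overline{\mathcal H}\subset[\mathfrak g,\mathfrak g]^\circ$, a lifted momentum map and its two-cocycle, descent of an affine Lie–Poisson bracket | An affine function vanishing on a nonempty open set is zero |
| (i) | An invariant extension lemma [ORb, Lemma 10.4.14] and the Marsden–Ratiu theorem [MR] | Invariants of a Poisson algebra form a subalgebra |
| (iv) | A theorem on reduced dynamics, then a comparison of separately constructed brackets | The two algebras are equal by construction |
| (ii) | The optimal reduction theorem [O] and further results on closed leaves | A symplectic leaf is connected |

No reduction theorem is used below.

The original proof of (ii) also has two extra hypotheses [OR, Theorem 5.7(iv)]. It assumes that $G_L$ acts properly on $L$. To show that the identification is Poisson, it further assumes that $L$ is closed in $M$. We need neither assumption.

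Several ingredients are borrowed. The action on $C$ is Souriau's construction [S], as adapted in [OR]. The formula for the tensor on $C$ is of the kind used in [DR, D]. The computation of $\ker\Omega$ is the usual one [MW, OR]. The Poisson algebra of a closed two-form is classical; see [Co]. We prove what we need of each.

## 3. Textbook facts used

We use the Frobenius theorem and elementary Lie theory [L]. This includes the fact that a second countable Lie subgroup is embedded if it is closed. We also use the following two facts.

**(A) Quotients** [DK, L]. If a Lie group $B$ acts freely and properly on a manifold $Q$, then $Q\to Q/B$ is a principal bundle over a manifold. An invariant form on $Q$ whose contractions with the generators vanish is the pullback of a unique form on $Q/B$.

**(B) Symplectic leaves** [CFM, Chapter 4]. In a Poisson manifold $P$, the points reachable from a given point by finite chains of Hamiltonian trajectories form a connected immersed submanifold $S$, its symplectic leaf. We have $T_pS=\{X_f(p):f\in C^\infty(P)\}$, and $\omega_S(X_f,X_h)=\{f,h\}$ defines a symplectic form on $S$. A smooth map into $P$ with image in $S$ is smooth as a map into $S$.

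## 4. Proof

### Step 1. The cylinder: part (0)

Translation identifies each tangent space of $C$ with $\mathfrak g^*/\operatorname{Lie}(\overline{\mathcal H})$, and hence each cotangent space with $\mathfrak n$. Locally $K$ is the projection of a primitive of $\theta$. So $K$ is smooth, and
$$\langle dK(v),\xi\rangle=\omega(\xi_M,v)\qquad(\xi\in\mathfrak n).\tag{1}$$
The action is free, so the transpose of $dK_m$ is injective. Thus $K$ is a submersion, and
$$\ker dK_m=(\mathfrak n\cdot m)^\omega.\tag{2}$$

*The action.* Invariance of $\omega$ gives $g^*\theta=\operatorname{Ad}^*_{g^{-1}}\theta$. Integrating over loops shows that the coadjoint action preserves $\mathcal H$. It therefore preserves $\overline{\mathcal H}$ and its Lie algebra. Hence $\mathfrak n$ is $\operatorname{Ad}(G)$-invariant, and integrates to a connected normal Lie subgroup $N$. Also, the formula $A_g[\mu]=[\operatorname{Ad}^*_{g^{-1}}\mu]$ defines a smooth action on $C$ by group automorphisms.

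The maps $K\circ g$ and $A_g\circ K$ have the same differential. Since $M$ is connected, they differ by the constant $\sigma(g)=K(gm_0)-A_gK(m_0)$, which is smooth in $g$. Set
$$g\cdot x=A_gx+\sigma(g)\qquad(x\in C),$$
so that $K(gm)=g\cdot K(m)$. The maps $x\mapsto g\cdot(g'\cdot x)$ and $x\mapsto(gg')\cdot x$ have the same linear part and agree at $K(m_0)$, so they are equal. As $\sigma(e)=0$, we have a smooth action for which $K$ is equivariant.

*The bracket.* Using the generators $\eta_C$ of this action, define
$$\Pi_x(\xi,\eta)=\langle\eta_C(x),\xi\rangle\quad(\xi,\eta\in\mathfrak n),\qquad \{f,h\}_C=\Pi(df,dh).$$
By (1), $X_{h\circ K}(m)=\eta_M(m)$, where $\eta=dh_{K(m)}$. By equivariance, $dK(\eta_M)=\eta_C$. Hence
$$\{f\circ K,h\circ K\}=\{f,h\}_C\circ K.\tag{3}$$

It remains to prove skew-symmetry and the Jacobi identity. In the local linear coordinates given by a basis of $\mathfrak n$, they read
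$$\Pi_{ij}+\Pi_{ji}=0,\qquad \sum_l\big(\Pi_{il}\partial_l\Pi_{jk}+\Pi_{jl}\partial_l\Pi_{ki}+\Pi_{kl}\partial_l\Pi_{ij}\big)=0.\tag{4}$$
By (3), these identities hold on the nonempty open set $K(M)$. Differentiating the formula for the action gives
$$\Pi_{[\mu]}(\xi,\eta)=\langle\mu,[\xi,\eta]\rangle+\Pi_{[0]}(\xi,\eta).$$
So the left sides of (4) are affine functions of $\mu\in\mathfrak g^*$. They vanish on a nonempty open set, hence everywhere. This proves (0).

For the same reason, $\Pi$ is the only tensor with affine coefficients that satisfies (3). In particular it is the Poisson structure of [OR].

### Step 2. The level set: part (iii)

Since $K$ is a submersion, $Z$ is a closed submanifold. For $z\in Z$ we have $dK(\xi_M(z))=\xi_C(c)$, so
$$\xi_M(z)\in T_zZ\iff\xi\in\mathfrak g_c.\tag{5}$$
By (2) and (5),
$$\ker\Omega_z=T_zZ\cap(T_zZ)^\omega=T_zZ\cap\mathfrak n\cdot z=\mathfrak n_c\cdot z,\tag{6}$$
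where $\mathfrak n_c=\mathfrak n\cap\mathfrak g_c$ is the Lie algebra of $N_c$. Thus $\Omega$ has constant rank, and the leaves of its kernel are the $N_c^0$-orbits.

Let $B$ be a subgroup of $G_c$. If $B$ is closed in $G$, it acts freely and properly on $Z$, so $Z/B$ is regular by (A). In particular,
$$q:Z\to M^c$$
is a principal $G_c$-bundle over a manifold. If $B$ is not closed, then neither is the orbit $Bz$, because its preimage under $g\mapsto gz$ is $B$. In that case $Z/B$ has a non-closed point and is not a manifold.

Suppose that $B$ is $N_c$ or $N_c^0$ and is closed. By (6) and (A), $\Omega$ descends to $Z/B$. The descended form is closed because $\Omega$ is, and nondegenerate by (6).

Finally, if $N_c$ is closed, then so is $N_c^0$. In a local trivialization $U\times G_c$ of $q$, the maps $Z/N_c^0\to M_c\to M^c$ become
$$U\times(G_c/N_c^0)\longrightarrow U\times(G_c/N_c)\longrightarrow U.\tag{7}$$
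The first is a covering. It is symplectic because both forms pull back to $\Omega$. This proves (iii).

### Step 3. One Poisson algebra: parts (iv) and (i)

On any open subset of $Z$, let $\mathcal A$ be the algebra of smooth functions $f$ whose differential vanishes on $\ker\Omega$. Since $\Omega$ has constant rank, this condition says that $df=\iota_{Y_f}\Omega$ for some smooth vector field $Y_f$. Define
$$\{f,h\}=\Omega(Y_f,Y_h)=Y_hf.$$
This is independent of the choices, skew-symmetric, and a derivation in each argument. Cartan's formula gives $\mathcal L_{Y_h}\Omega=0$, so
$$d\{f,h\}=\mathcal L_{Y_h}\iota_{Y_f}\Omega=\iota_{[Y_h,Y_f]}\Omega.$$
Thus $\{f,h\}\in\mathcal A$, and we may take $Y_{\{f,h\}}=[Y_h,Y_f]$. Applying this vector field to $k\in\mathcal A$ gives
$$\{k,\{f,h\}\}=\{\{k,f\},h\}-\{\{k,h\},f\},$$
which is the Jacobi identity. So $\mathcal A$ is a Poisson algebra. The group $G_c$ preserves $\Omega$, and hence this bracket.

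Now let $B$ be any group with $N_c^0\subset B\subset G_c$. By (6), the $B$-invariant functions on a $B$-invariant open set belong to $\mathcal A$. They form a Poisson subalgebra, because $B$ preserves the bracket. *So every such quotient $Z/B$ has a Poisson structure.* This applies to both $M_c$ and $M^c$.

*Proof of (iv).* The group $N_c=N\cap G_c$ is normal in $G_c$. So $H_c$ acts freely on $M_c$ and preserves its bracket. An $H_c$-invariant open set, or smooth function, on $M_c$ is the same thing as a $G_c$-invariant one on $Z$. Therefore $M_c/H_c$ and $M^c$ have the same points, open sets, smooth functions and bracket.

Suppose that $N_c$ is closed. For a function on $M_c$ with pullback $f$, the field $Y_f$ projects to its Hamiltonian vector field for the form of Step 2. So our bracket is the bracket of that form. By (7), $M_c\to M^c$ is a principal $H_c$-bundle, so the action is smooth and proper. This proves (iv).

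*Proof of (i).* By (A), $M\to M/G$ is a submersion onto a manifold. So the differentials at $m$ of the functions $F\in C^\infty(M)^G$ are exactly the covectors vanishing on $\mathfrak g\cdot m$. This has two consequences.

First,
$$E_m=(\mathfrak g\cdot m)^\omega=\ker\theta_m\subset\ker dK_m.\tag{8}$$
Hence $X_F$ is tangent to $Z$, and its restriction is a valid choice of $Y_{F|_Z}$. By the definition of the bracket on $M^c$, we get
$$dq(X_F(z))=X_{\bar F}(q(z)).\tag{9}$$
This gives the formula in (i).

Second, *every covector on $M^c$ is a value of some $d\bar F$.* Indeed, by (5), a covector at $q(z)$ is a linear form on $T_zZ$ vanishing on $T_zZ\cap\mathfrak g\cdot z$. It extends to a linear form on $T_zM$ vanishing on $\mathfrak g\cdot z$.

So the formula in (i) determines the Poisson structure uniquely. Example 1 shows that it can be degenerate.

### Step 4. The symplectic leaves: part (ii)

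By (8), $E$ is $G$-invariant and has constant rank. It is involutive because $\theta$ is closed. Again by (8), $K$ is constant on each leaf $L$. If $L\subset Z$, equivariance of $K$ gives $G_L\subset G_c$.

Let $L\subset Z$ be a leaf. The fields $X_F$, for $F\in C^\infty(M)^G$, span $TL$. So the classes of points joined by finite chains of their trajectories are open in $L$. As $L$ is connected, there is only one class. By (9) and (B), $q$ therefore maps $L$ smoothly into a single symplectic leaf $S$.

The $d\bar F$ give all covectors on $M^c$, so the $X_{\bar F}$ span $TS$. By (9), the map $q:L\to S$ is a submersion. In particular $q(L)$ is open in $S$.

This holds for every leaf in $Z$. The group $G_c$ permutes these leaves, so their images under $q$ are pairwise equal or disjoint. The images cover $M^c$, and those that meet $S$ partition $S$ into open sets. Since $S$ is connected, $q(L)=S$. Every symplectic leaf is such an image, because $q$ is onto.

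If $z$ and $gz$ both lie in $L$, then the leaves $gL$ and $L$ meet, so $g\in G_L$. Thus the fibres of the surjective submersion $L\to S$ are exactly the $G_L$-orbits. This says that $L/G_L$ is regular and that $L/G_L\to S$ is a diffeomorphism.

Finally, (9) and (i) give, on $L$,
$$(q^*\omega_S)(X_F,X_{F'})=\{\bar F,\bar F'\}\circ q=\omega(X_F,X_{F'}).$$
So $\omega|_L$ descends to $L/G_L$, and the descended form is the symplectic form $\omega_S$. This proves (ii) and completes the proof. $\blacksquare$

## 5. The qualifications in (iii) are necessary

**Example 1: $M^c$ can be degenerate, and $M_c$ need not be a manifold.** Let $\lambda$ be irrational. On $M=\mathbb R^6/\mathbb Z^6$, take
$$\omega=dx_1\wedge dy_1+(dx_2-\lambda\,dx_1)\wedge(dy_2+\lambda\,dy_3)+dx_3\wedge dy_3.$$
The six one-forms that occur as factors form a coframe, so $\omega$ is symplectic. Let $G=\mathbb R^2/\mathbb Z^2$ act by translating $(x_1,x_2)$. This action is free, proper and symplectic.

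For the basis $\xi=(1,\lambda)$, $\eta=(0,1)$ of $\mathfrak g$, we have
$$\iota_{\xi_M}\omega=dy_1,\qquad \iota_{\eta_M}\omega=dy_2+\lambda\,dy_3.$$
In the dual basis, $\mathcal H=\mathbb Z\times(\mathbb Z+\lambda\mathbb Z)$ and $\overline{\mathcal H}=\mathbb Z\times\mathbb R$. Hence $C=\mathbb R/\mathbb Z$ and $\mathfrak n=\mathbb R\xi$, and we may take $K=y_1$.

Since $K$ is invariant and onto, $G$ acts trivially on $C$. So for every $c$, the group $N_c=N$ is a dense line in the two-torus $G$. The space
$$M_c=(G/N)\times\mathbb T^3$$
has no closed points and is not a manifold. On the other hand, $M^c=\mathbb T^3$ has odd dimension, so its Poisson structure is degenerate.

The leaves of $E=\ker dy_1\cap\ker(dy_2+\lambda\,dy_3)$ are not closed. So this example also falls outside the closedness hypothesis of [OR, Theorem 5.7(iv)], while part (ii) above applies to it.

Quotients by non-closed subgroups are familiar from the theory of symplectic quasifolds and stacks [P, HS]. By (6), $M_c$ is always symplectic in the transverse sense: $\Omega$ is closed and $N_c$-invariant, and its kernel is exactly the tangent distribution of the orbits.

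**Example 2: $N_c$ can be disconnected.** Let $G=SL(2,\mathbb R)$ act on $T^*G$ by lifted left translations. Then $\mathcal H=0$ and $N=G$. Take $K$ to be the standard momentum map. Each level set is a copy of $G$, on which $G_c$ acts by left multiplication.

For $c(\xi)=\operatorname{tr}(\operatorname{diag}(1,-1)\,\xi)$, the group $N_c=G_c$ is the diagonal subgroup, which has two components. So the leaf space $Z/N_c^0$ is a connected double cover of $M_c$.
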